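\documentclass[10pt,a4paper]{article}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{C_{\operatorname{MRD}}}
\newcommand{\CS}{C_{\operatorname{MRS}}}

\begin{document}
\title{Quasilinear parabolic stochastic evolution equations\\ via stopped Picard iteration}
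\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Hornung's theorem that a quasilinear parabolic stochastic evolution equation has a unique maximal local solution obeying a blow-up alternative. Globally and locally Lipschitz coefficients are treated at once, and the nonlinearities may depend on the past of the solution. The equation is never truncated and never restarted. Instead, a solution is continued by running the ordinary Picard iteration from that solution and stopping the iterates. The only substantial input is maximal $L^p$-regularity for the linear equation started at time zero.
\end{abstract}

\section{Introduction}

In a diffusion equation such as
\[
du=\operatorname{div}\big(a(u)\nabla u\big)\,dt+\sum_{n\ge1}B_n(u)\,d\beta_n,\qquad u(0)=u_0,
\]
the leading operator depends on the unknown and is therefore random. This article is concerned with the abstract form of such problems,
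\begin{equation*}
(\operatorname{QSEE})\begin{cases}
du=\big[-A(u)u+F(u)+f\big]\,dt+\big[B(u)+b\big]\,dW\quad\text{on }[0,T],\\
u(0)=u_0.
\end{cases}
\end{equation*}
The operators $A(y)$ act on a Banach space $E$, share a domain $E^1$, and depend in a locally Lipschitz way on $y\in E_p=(E,E^1)_{1-1/p,p}$.

Without noise, one freezes the operator and treats the remainder by maximal $L^p$-regularity; see Cl\'ement and Li \cite{CL} and the monograph \cite{PS}. Van Neerven, Veraar and Weis established the corresponding stochastic estimates and the semilinear theory in \cite{NVWa,NVWb}. On this basis Hornung proved that $(\operatorname{QSEE})$ has a unique maximal local solution and characterised its lifetime by a blow-up alternative \cite[Theorems 4.3 and 4.11]{H}. His proof extends the semilinear theory to random initial times $\sigma$ and $\mathcal F_\sigma$-measurable operators. It then makes the quasilinear term globally Lipschitz by a cut-off and restarts the equation at stopping times. A second truncation and a second patching argument handle locally Lipschitz coefficients.

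Agresti and Veraar \cite{AV1,AV2} went much further for nonlinearities acting pointwise in time. They allow time weights, critical growth and large gradient noise, and they prove sharper blow-up criteria; see also the survey \cite{AV3}. Their proofs also use truncations and maximal regularity from random initial times. An approach through evolution families, under different hypotheses, is due to Kuehn and Neam\c{t}u \cite{KN}.

We prove both of Hornung's theorems without cut-offs in the equation, without random initial times and without a semilinear theory. The strategy is as follows. For a \emph{deterministic} $y\in E_p$, let $K_yv$ be the solution of the linear equation
\[
dz+A(y)z\,dt=\big[(A(y)-A(v))v+F(v)+f\big]dt+\big[B(v)+b\big]dW,\qquad z(0)=u_0 .
\]
No moments are needed to solve it, so all Picard iterates of $K_y$ exist on $[0,T]$. Suppose that $v$ solves $(\operatorname{QSEE})$ up to a stopping time $\sigma$. Then the iterates starting from $v$ all agree with $v$ on $[0,\sigma]$. After $\sigma$, their differences decay geometrically for as long as the iterates stay near $y$. Dominated convergence shows that the exit times do not accumulate at $\sigma$ on the event where $\sigma<T$ and $v(\sigma)$ is near $y$. So $v$ can be continued on this event, which has positive probability for a suitable $y$ unless $\sigma=T$. This one step yields both existence and the blow-up alternative, and the same contraction estimate yields uniqueness.

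Several ingredients are borrowed. The splitting of the quasilinear term goes back to \cite{CL}. The quantity that defines the exit times, and the construction of the lifetime from a family of stopping times closed under maxima, are adapted from \cite{H}. Taking a limit along decreasing exit times is the idea of Glatt-Holtz and Ziane \cite[Lemma 5.1]{GZ}, refined by Goodair \cite[Proposition 6.1]{G}; we need neither of these results. Continuation of fixed points of locally contracting causal maps is familiar for deterministic Volterra equations, see for instance \cite{BZ}. Obtaining limits at the lifetime from the linear theory is a standard device, used for instance in \cite{AV2}. What we contribute is the observation that the untruncated iteration, started from the known solution and frozen at a deterministic point, suffices for the whole theorem. We do not revisit the examples of \cite{H} or the critical setting of \cite{AV1}.

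\section{Preliminaries}

We fix $0<T<\infty$, a filtered probability space $(\Omega,\mathfrak F,\F=(\mathcal F_t)_{t\ge0},\PP)$ satisfying the usual conditions, and an $\F$-cylindrical Brownian motion $W$ in a separable Hilbert space $H$. Stopping times take values in $[0,T]$, and $\inf\emptyset=\infty$. We write $\LL(X,Y)$ for the bounded operators and $\gamma(H;X)$ for the $\gamma$-radonifying operators. Stochastic integrals are those of \cite{NVW07}. For $R$-boundedness and the $H^\infty$-calculus we refer to \cite[Sections 2 and 3]{NVWb}.

\subsection{Spaces of processes}

The following assumption is in force throughout.
\begin{itemize}
\item[{[A1]}] $E^1\hookrightarrow E$ is a dense embedding. Either $2<p<\infty$ and both spaces are UMD with type $2$, or $p=2$ and both are Hilbert spaces. The operators $J_\delta G(t)=\delta^{-1/2}\int_{(t-\delta)\vee0}^tG\,dW$, $\delta>0$, form an $R$-bounded family from the adapted processes in $L^p(\Omega\times(0,\infty);\gamma(H;E))$ to $L^p(\Omega\times(0,\infty);E)$.
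\end{itemize}
Put $E^{1/2}=[E,E^1]_{1/2}$ and $E_p=(E,E^1)_{1-1/p,p}$. We denote by $\X$, $\Y$ and $\Z$ the spaces of strongly measurable adapted processes whose paths almost surely lie in
\[
L^p(0,T;E^1)\cap C([0,T];E_p),\qquad L^p(0,T;E),\qquad L^p(0,T;\gamma(H;E^{1/2})),
\]
respectively. No integrability in $\omega$ is required. For $v\in\X$, $t\in[0,T]$ and a stopping time $\rho$, set
\begin{align*}
|v|_t&=\|v\|_{L^p(0,t;E^1)}+\|v\|_{C([0,t];E_p)},\\
\|v\|_\rho&=\max\Big\{\big(\E\|v\|_{L^p(0,\rho;E^1)}^p\big)^{1/p},\ \big(\E\|v\|^p_{C([0,\rho];E_p)}\big)^{1/p}\Big\}\in[0,\infty].
\end{align*}
The process $t\mapsto|v|_t$ is adapted, continuous and nondecreasing, and $\E|v|_\rho\le2\|v\|_\rho$. Equality on $[0,\rho]$ is meant almost surely, for all $t$ in the case of $\X$ and for almost all $t$ in the case of $\Y$ and $\Z$.

Fix an operator $A_*$ with domain $E^1$ such that $-A_*$ generates a bounded analytic $C_0$-semigroup on $E$; any realisation of an admissible operator from Section \ref{sec:lin} will do. Approximation by $k(k+A_*)^{-1}$ shows that it does not matter in which of $E$, $E_p$, $E^1$ measurability is understood. Moreover, every adapted process $v$ on $[0,\sigma]$ with paths in $L^p(0,\sigma;E^1)\cap C([0,\sigma];E_p)$ extends to an element of $\X$, namely
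\begin{equation}\label{eq:ext}
t\mapsto e^{-(t-t\wedge\sigma)A_*}v(t\wedge\sigma).
\end{equation}
Indeed, orbits starting in $E_p$ lie in $L^p(0,T;E^1)\cap C([0,T];E_p)$; cf.\ \cite[Proposition 3.1]{NVWb}.

\subsection{Stopping times and causal maps}

A map $\Theta$ from $\X$ to $\X$, $\Y$ or $\Z$ is \emph{causal} if, for every stopping time $\sigma$, the equality $v=w$ on $[0,\sigma]$ implies $\Theta(v)=\Theta(w)$ on $[0,\sigma]$. Lipschitz estimates for causal maps can be stopped at no cost.

\begin{Lemma}\label{lem:stop}
Let $\Theta:\X\to\Y$ be causal. Suppose that for all $v,w\in\X$, almost surely,
\begin{equation}\label{eq:lip}
\begin{split}
\|\Theta(v)-\Theta(w)\|_{L^p(0,T;E)}\le{}& L^{(1)}\|v-w\|_{L^p(0,T;E^1)}+L^{(2)}\|v-w\|_{C([0,T];E_p)}\\
&+\widetilde L\|v-w\|_{L^p(0,T;E)}.
\end{split}
\end{equation}
Then \eqref{eq:lip} holds with $T$ replaced by any stopping time $\rho$. The same is true for $\Theta:\X\to\Z$, with $\gamma(H;E^{1/2})$ in place of $E$ on the left.
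\end{Lemma}

\begin{proof}
The processes $\chi_k(t)=(1-k(t-\rho)^+)^+$ are adapted and continuous. By causality, $\Theta(\chi_kv)=\Theta(v)$ and $\Theta(\chi_kw)=\Theta(w)$ on $[0,\rho]$. Apply \eqref{eq:lip} to $\chi_kv,\chi_kw$ and let $k\to\infty$. Since $v-w$ is continuous in $E_p$, all three norms on the right tend to the corresponding norms over $[0,\rho]$.
\end{proof}

\section{Maximal \texorpdfstring{$L^p$}{Lp}-regularity for stochastic evolution equations}\label{sec:lin}

We call $\A:\Omega\to\LL(E^1,E)$ \emph{admissible} if $\A x$ is strongly $\mathcal F_0$-measurable for each $x\in E^1$ and the following holds with constants and angle independent of $\omega$. The operator $\A(\omega)$ on $E$, with domain $E^1$, has a graph norm equivalent to $\|\cdot\|_{E^1}$ and a bounded $H^\infty$-calculus of angle less than $\pi/2$. For such an operator, consider the linear equation
\begin{equation}\label{eq:lin}
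z(t)=x+\int_0^t\big(-\A z+g\big)\,ds+\int_0^tG\,dW .
\end{equation}
We use the following result of van Neerven, Veraar and Weis, on which \cite{H} is also based. It is the linear case of \cite[Theorem 4.5]{NVWb}; for the estimate see also Theorems 3.3 and 3.5, Remark 4.1 and Proposition 4.4 there.

\begin{Theorem}\label{thm:lin}
Let $\A$ be admissible. Let $x\in L^p(\Omega;E_p)$ be strongly $\mathcal F_0$-measurable, and let $g\in\Y$ and $G\in\Z$ be $p$-integrable over $\Omega\times(0,T)$. Then some $z\in\X$ satisfies \eqref{eq:lin} on $[0,T]$. There are constants $\CD,\CS$, independent of $g$ and $G$, such that for $x=0$
\[
\|z\|_T\le\CD\|g\|_{L^p(\Omega\times(0,T);E)}+\CS\|G\|_{L^p(\Omega\times(0,T);\gamma(H;E^{1/2}))}.
\]
\end{Theorem}

A routine localisation removes the moment conditions.

\begin{Lemma}\label{lem:lin}
Let $\A$ be admissible, let $x:\Omega\to E_p$ be strongly $\mathcal F_0$-measurable, and let $g\in\Y$, $G\in\Z$. Then \eqref{eq:lin} has a unique solution $\Sol(x,g,G)\in\X$ on $[0,T]$, which depends linearly on the data. For every stopping time $\sigma$ the following holds.
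\begin{itemize}
\item[a)] A process $z\in\X$ satisfies \eqref{eq:lin} on $[0,\sigma]$ if and only if $z=\Sol(x,g,G)$ on $[0,\sigma]$.
\item[b)] On $[0,\sigma]$ we have $\Sol(x,g,G)=\Sol(x,g\ind_{[0,\sigma]},G\ind_{[0,\sigma]})$.
\item[c)] $\|\Sol(0,g,G)\|_\sigma\le\CD\big(\E\|g\|^p_{L^p(0,\sigma;E)}\big)^{1/p}+\CS\big(\E\|G\|^p_{L^p(0,\sigma;\gamma(H;E^{1/2}))}\big)^{1/p}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that two processes in $\X$ satisfy \eqref{eq:lin} on $[0,\sigma]$, with inhomogeneities that agree on $[0,\sigma]$. Then the stochastic integrals agree on $[0,\sigma]$, so the difference $h$ solves $h'=-\A h$ there, path by path. Hence $h=0$ on $[0,\sigma]$ for almost all $\omega$ with $h(0)=0$. This proves uniqueness and, given existence, also a) and b). Part c) follows from b) and Theorem \ref{thm:lin}.

For existence, let $\sigma_n$ be the first time $t$ at which the $L^p(0,t)$-norm of $g$ or of $G$ reaches $n$, and $\sigma_n=T$ if there is none. Let $z_n$ be the solution for the data $x\ind_{\{\|x\|_{E_p}\le n\}}$, $g\ind_{[0,\sigma_n]}$, $G\ind_{[0,\sigma_n]}$. The events $\{\|x\|_{E_p}\le n,\ \sigma_n=T\}$ increase to a set of full measure. On the $n$-th of them, $z_n$ satisfies \eqref{eq:lin}, and $z_m=z_n$ for all $m\ge n$ by the first paragraph. So $\lim_nz_n$ is a solution.
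\end{proof}

\section{Abstract quasilinear evolution equations}

\subsection{Assumptions and main result}

In addition to [A1], we assume that $F=F_1+F_2$ and $B=B_1+B_2$, and that the following conditions hold.
\begin{itemize}
\item[{[A2]}] $u_0:\Omega\to E_p$ is strongly $\mathcal F_0$-measurable, $f\in\Y$ and $b\in\Z$.
\item[{[A3]}] $A:\Omega\times E_p\to\LL(E^1,E)$. For each $y\in E_p$ there is $\mu_y\ge0$ such that $A_y:=\mu_y+A(\cdot,y)$ is admissible. Its solution operator and its constants from Section \ref{sec:lin} are denoted by $\Sol_y$, $\CD(y)$ and $\CS(y)$.
\item[{[A4]}] The maps $F_1:\Omega\times[0,T]\times E_p\to E$ and $B_1:\Omega\times[0,T]\times E_p\to\gamma(H;E^{1/2})$ satisfy $F_1(\cdot,\cdot,y)\in\Y$ and $B_1(\cdot,\cdot,y)\in\Z$ for each $y$. For each $R>0$ there is $L(R)$ such that, almost surely,
\begin{multline*}
\|A(y)-A(z)\|_{\LL(E^1,E)}+\|F_1(t,y)-F_1(t,z)\|_E\\+\|B_1(t,y)-B_1(t,z)\|_{\gamma(H;E^{1/2})}\le L(R)\|y-z\|_{E_p}
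\end{multline*}
for all $t$ and all $y,z\in E_p$ of norm at most $R$.
\item[{[A5]}] The maps $F_2:\X\to\Y$ and $B_2:\X\to\Z$ are causal. They satisfy \eqref{eq:lip} with constants $L_F^{(1)},L_F^{(2)},\widetilde L_F$ and $L_B^{(1)},L_B^{(2)},\widetilde L_B$, respectively.
\item[{[A6]}] For each $y\in E_p$ we have $\CD(y)\big(L_F^{(1)}+L_F^{(2)}\big)+\CS(y)\big(L_B^{(1)}+L_B^{(2)}\big)<1$.
\end{itemize}

These conditions cover both settings of \cite{H}. For [Q1]--[Q9] of that paper, take $F_1=0$, $B_1=0$ and $\mu_y=0$. For the locally Lipschitz version [Q4*]--[Q7*], take $\mu_y=\mu(n)$ with $n\ge\|y\|_{E_p}$. The equivalence of graph norms is the constant-domain condition [S2] underlying both settings. Condition [A6] follows from [Q8], because $\|\cdot\|_T$ is dominated by the norm in which the maximal regularity constants are measured in \cite[(3.1), (3.2)]{H}. We need no uniformity with respect to $y$ in [A3] or [A6].

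\begin{Definition}
\begin{itemize}
\item[a)] A \emph{strong solution} is a pair $(v,\sigma)$, consisting of $v\in\X$ and a stopping time $\sigma$, such that almost surely, for all $t\in[0,\sigma]$,
\[
v(t)=u_0+\int_0^t\big(-A(v)v+F(v)+f\big)\,ds+\int_0^t\big(B(v)+b\big)\,dW .
\]
\item[b)] A \emph{local solution} is a triple $(u,(\sigma_n)_n,\sigma)$, where $\sigma_n\uparrow\sigma$ are stopping times and, for each $n$, the process $u$ agrees on $[0,\sigma_n]$ with a strong solution $(v_n,\sigma_n)$.
\item[c)] It is a \emph{maximal unique local solution} if every local solution $(\widetilde u,(\widetilde\sigma_n)_n,\widetilde\sigma)$ satisfies $\widetilde\sigma\le\sigma$ and $\widetilde u=u$ on $[0,\widetilde\sigma)$, almost surely.
\end{itemize}
\end{Definition}

By \eqref{eq:ext} and causality, it is no restriction that $v$ in a) is defined beyond $\sigma$. Thus b) and c) are the notions of \cite[Definition 4.2]{H}.

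\begin{Theorem}\label{thm:main}
Under {\rm[A1]--[A6]}, the equation $(\operatorname{QSEE})$ has a maximal unique local solution $(u,(\tau_n)_n,\tau)$. It satisfies $\tau>0$ almost surely and
\begin{equation}\label{eq:blow}
\PP\Big\{\tau<T,\ \|u\|_{L^p(0,\tau;E^1)}<\infty,\ \sup_{t<\tau}\|u(t)\|_{E_p}<\infty\Big\}=0 .
\end{equation}
The stopping times $\tau_n$ can be chosen so that, almost surely,
\begin{equation}\label{eq:bound}
\|u\|_{L^p(0,\tau_n;E^1)}+\sup_{t\le\tau_n}\|u(t)\|_{E_p}\le n\vee\|u_0\|_{E_p}.
\end{equation}
\end{Theorem}

This contains \cite[Theorems 4.3 and 4.11]{H}. The blow-up alternative there has uniform continuity of $u:[0,\tau)\to E_p$ in place of boundedness, so it follows from \eqref{eq:blow}. If $u_0\in L^p(\Omega;E_p)$, then \eqref{eq:bound} bounds the $L^p(\Omega)$-norms of both terms by $n(1+\|u_0\|_{L^p(\Omega;E_p)})$. These are the moment estimates of \cite[Theorem 4.3]{H}, with $C^{(n)}=n$.

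\subsection{A local contraction}

For $y\in E_p$ and $v\in\X$ we define
\[
\Phi_y(v)=\big(A_y-A(v)\big)v+F(v)+f,\qquad \Psi(v)=B(v)+b,\qquad K_yv=\Sol_y\big(u_0,\Phi_y(v),\Psi(v)\big).
\]
Each path of $v$ is bounded in $E_p$, so [A4] and [A5] give $\Phi_y(v)\in\Y$ and $\Psi(v)\in\Z$. Hence $K_y$ maps $\X$ to itself. The maps $\Phi_y$ and $\Psi$ are causal. Parts b) and a) of Lemma \ref{lem:lin} therefore show, for every $y$:
\begin{itemize}
\item[(K1)] $K_y$ is causal.
\item[(K2)] $(v,\sigma)$ is a strong solution if and only if $K_yv=v$ on $[0,\sigma]$.
\end{itemize}
Given $y$ and a stopping time $\sigma$, we put
\[
D_t(v)=(t-\sigma)^{1/p}+\|v\|_{L^p(\sigma,t;E^1)}+\|v-y\|_{C([\sigma,t];E_p)},\qquad t\in[\sigma,T].
\]

\begin{Lemma}\label{lem:contr}
For each $y\in E_p$ there are $\eps=\eps(y)\in(0,1]$ and $\theta=\theta(y)\in(0,1)$ with the following property. Let $\sigma\le\rho$ be stopping times. Let $v,w\in\X$ agree on $[0,\sigma]$ and satisfy $D_\rho(v)\le\eps$ and $D_\rho(w)\le\eps$ on $\{\rho>\sigma\}$. Then $\|v-w\|_\rho\le2\eps$ and
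\[
\|K_yv-K_yw\|_\rho\le\theta\|v-w\|_\rho .
\]
\end{Lemma}

\begin{proof}
Let $\eps\le1$, and set $\alpha=\|v-w\|_{L^p(0,\rho;E^1)}$ and $\beta=\|v-w\|_{C([0,\rho];E_p)}$. Both are at most $2\eps$. On $(\sigma,\rho]$ the values of $v$ and $w$ have norm at most $R=\|y\|_{E_p}+1$ in $E_p$. The difference
\[
\big(A(y)-A(v)\big)v-\big(A(y)-A(w)\big)w=\big(A(y)-A(v)\big)(v-w)+\big(A(w)-A(v)\big)w
\]
vanishes on $[0,\sigma]$, so by [A4] its norm in $L^p(0,\rho;E)$ is at most $L(R)\eps(\alpha+\beta)$. Furthermore,
\[
\|v-w\|_{L^p(0,\rho;E_p)}\le(\rho-\sigma)^{1/p}\beta\le\eps\beta .
\]
This controls the terms coming from $\mu_y$, $F_1$ and $B_1$, and the terms with $\widetilde L_F$ and $\widetilde L_B$ in Lemma \ref{lem:stop}. We obtain, almost surely,
\begin{align*}
\|\Phi_y(v)-\Phi_y(w)\|_{L^p(0,\rho;E)}&\le\big(L_F^{(1)}+c\eps\big)\alpha+\big(L_F^{(2)}+c\eps\big)\beta,\\
\|\Psi(v)-\Psi(w)\|_{L^p(0,\rho;\gamma(H;E^{1/2}))}&\le L_B^{(1)}\alpha+\big(L_B^{(2)}+c\eps\big)\beta,
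\end{align*}
where $c$ depends only on $\mu_y$, $L(R)$, $\widetilde L_F$, $\widetilde L_B$ and the embedding $E_p\hookrightarrow E$. The $L^p(\Omega)$-norms of $\alpha$ and $\beta$ are at most $\|v-w\|_\rho$. Lemma \ref{lem:lin}\,c) thus gives the claim with
\[
\theta=\CD(y)\big(L_F^{(1)}+L_F^{(2)}+2c\eps\big)+\CS(y)\big(L_B^{(1)}+L_B^{(2)}+c\eps\big).
\]
By [A6], $\theta<1$ for small $\eps$.
\end{proof}

Two observations prepare the use of this lemma. First, for given $y$ and $\sigma$, define the exit time
\[
\rho(v)=\inf\{t\in[\sigma,T]:D_t(v)\ge\eps(y)\}\wedge T .
\]
The function $t\mapsto D_t(v)$ is continuous and nondecreasing, and starts at $\|v(\sigma)-y\|_{E_p}$. For $t<T$ we have $\{\rho(v)\le t\}=\{\sigma\le t,\ D_t(v)\ge\eps(y)\}\in\mathcal F_t$, so $\rho(v)$ is a stopping time. Moreover,
\begin{equation}\label{eq:Lambda}
\{\rho(v)>\sigma\}=\Lambda_y(v,\sigma):=\big\{\sigma<T,\ \|v(\sigma)-y\|_{E_p}<\eps(y)\big\}.
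\end{equation}
On this event $D_{\rho(v)}(v)\le\eps(y)$, with equality if $\rho(v)<T$.

Second, the open balls with centre $y$ and radius $\eps(y)$ cover $E_p$. The random variable $v(\sigma)$ takes almost all its values in a separable set, and countably many of the balls cover that set. Consequently,
\begin{equation}\label{eq:cover}
\Lambda\subset\{\sigma<T\},\ \ \PP(\Lambda)>0\quad\Longrightarrow\quad\PP\big(\Lambda\cap\Lambda_y(v,\sigma)\big)>0\ \text{ for some }y\in E_p .
\end{equation}

\subsection{Uniqueness and continuation}

\begin{Lemma}\label{lem:uniq}
Two strong solutions $(v,\sigma_1)$ and $(w,\sigma_2)$ agree on $[0,\sigma_1\wedge\sigma_2]$. Moreover, there is a strong solution on $[0,\sigma_1\vee\sigma_2]$.
\end{Lemma}

\begin{proof}
Let $\eta=\sigma_1\wedge\sigma_2$ and $\sigma=\inf\{t:v(t)\ne w(t)\}\wedge\eta$. Since the filtration is right-continuous, $\sigma$ is a stopping time. Since the paths are continuous and start at $u_0$, we have $v=w$ on $[0,\sigma]$. Suppose that $\Lambda=\{\sigma<\eta\}$ has positive probability. Choose $y$ by \eqref{eq:cover} and put $\rho=\rho(v)\wedge\rho(w)\wedge\eta$. By (K2) and Lemma \ref{lem:contr},
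\[
\|v-w\|_\rho=\|K_yv-K_yw\|_\rho\le\theta\|v-w\|_\rho<\infty .
\]
Hence $v=w$ on $[0,\rho]$, which forces $\rho=\sigma$ almost surely. But $\rho>\sigma$ on $\Lambda\cap\Lambda_y(v,\sigma)$ by \eqref{eq:Lambda}. This contradiction proves the first claim.

Now set $z=v+\ind_{\{\sigma_1<\sigma_2\}}(w-v)$. By the first claim, the indicator may be replaced at time $t$ by that of $\{\sigma_1<\sigma_2\wedge t\}\in\mathcal F_t$, so $z\in\X$. Also, $z=v$ on $[0,\sigma_1]$ and $z=w$ on $[0,\sigma_2]$. By (K1) and (K2), $K_0z=z$ on both intervals, so $(z,\sigma_1\vee\sigma_2)$ is a strong solution.
\end{proof}

\begin{Proposition}\label{prop:cont}
Let $(v_0,\sigma)$ be a strong solution and let $y\in E_p$. Then there is a strong solution $(v,\rho)$ such that $\rho\ge\sigma$, and $\rho>\sigma$ almost surely on $\Lambda_y(v_0,\sigma)$.
\end{Proposition}

\begin{proof}
Write $\eps=\eps(y)$ and $\theta=\theta(y)$, and define
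\[
v_n=K_yv_{n-1},\qquad\rho_n=\rho(v_0)\wedge\dots\wedge\rho(v_n),\qquad\rho=\inf_n\rho_n .
\]
By right-continuity of the filtration, $\rho$ is a stopping time. By (K1), (K2) and induction, $v_n=v_0$ on $[0,\sigma]$ for all $n$. In particular, $\{\rho_n>\sigma\}=\Lambda_y(v_0,\sigma)$ for all $n$. Lemma \ref{lem:contr} applies to $v_n$, $v_{n-1}$ and $\rho_n$. It gives $\|v_1-v_0\|_{\rho_1}\le2\eps$ and
\[
\|v_{n+1}-v_n\|_{\rho_{n+1}}\le\|v_{n+1}-v_n\|_{\rho_n}\le\theta\|v_n-v_{n-1}\|_{\rho_n}.
\]
Therefore $\|v_k-v_{k-1}\|_{\rho_k}\le2\eps\theta^{k-1}$, and so
\begin{equation}\label{eq:sum}
\sum_{k\ge1}|v_k-v_{k-1}|_{\rho_k}<\infty\quad\text{almost surely.}
\end{equation}

It follows that $v_n$ converges almost surely with respect to $|\cdot|_\rho$. Extend the limit by \eqref{eq:ext} to a process $v\in\X$. Then $\|v-v_n\|_\rho\to0$, we have $v=v_0$ on $[0,\sigma]$, and $D_\rho(v)\le\eps$ on $\{\rho>\sigma\}$. By Lemma \ref{lem:contr},
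\[
\|K_yv-v_{n+1}\|_\rho\le\theta\|v-v_n\|_\rho\to0 .
\]
Thus $K_yv=v$ on $[0,\rho]$, and $(v,\rho)$ is a strong solution.

Finally, fix $\omega\in\Lambda_y(v_0,\sigma)$ outside the exceptional null sets, and suppose that $\rho=\sigma$ at $\omega$. Since $\rho_n>\sigma$ and $\rho_n\downarrow\sigma$, we have $\rho_n<\rho_{n-1}$ for infinitely many $n$. For these $n$ we have $\rho_n=\rho(v_n)<T$, and hence
\[
\eps=D_{\rho_n}(v_n)\le D_{\rho_n}(v_0)+\sum_{k=1}^n|v_k-v_{k-1}|_{\rho_n}.
\]
The $k$-th summand is at most $|v_k-v_{k-1}|_{\rho_k}$, and it tends to $|v_k-v_{k-1}|_\sigma=0$ as $n\to\infty$. By \eqref{eq:sum} and dominated convergence, the sum tends to $0$. We arrive at $\eps\le D_\sigma(v_0)=\|v_0(\sigma)-y\|_{E_p}<\eps$, a contradiction.
\end{proof}

\subsection{The maximal solution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the lifetime.} Let $\Gamma$ be the set of stopping times $\sigma$ for which a strong solution $(v,\sigma)$ exists. It contains $0$ by \eqref{eq:ext}, and it is closed under maxima by Lemma \ref{lem:uniq}. So there are strong solutions $(w_k,\sigma_k)$, $k\ge1$, such that $\sigma_k$ increases and $\E\sigma_k\to\sup_{\sigma\in\Gamma}\E\sigma$. Put $\tau=\lim_k\sigma_k$. For $\sigma\in\Gamma$ we have $\E(\sigma\vee\tau)=\lim_k\E(\sigma\vee\sigma_k)\le\E\tau$. Hence
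\begin{equation}\label{eq:max}
\sigma\le\tau\quad\text{almost surely, for every }\sigma\in\Gamma .
\end{equation}
By Lemma \ref{lem:uniq}, setting $u=w_k$ on $[0,\sigma_k]$ defines $u$ consistently on $[0,\tau)$. Let
\[
\tau_n=\tau\wedge\inf\{t\in[0,\tau):|u|_t\ge n\}.
\]
Since $|u|_t<\infty$ for $t<\tau$, we have $\tau_n\uparrow\tau$.

\emph{Step 2: $\tau_n\in\Gamma$.} Fix $n$. The stopping times
\[
\eta_k:=\sigma_k\wedge\inf\{t:|w_k|_t\ge n\}=\sigma_k\wedge\tau_n
\]
increase to $\tau_n$, so $\tau_n$ is a stopping time. Also $|w_k|_{\eta_k}\le R:=n\vee\|u_0\|_{E_p}$. We take $y=0$ and, with $\eta_0=0$, define
\[
g=\sum_{k\ge1}\ind_{(\eta_{k-1},\eta_k]}\Phi_0(w_k),\qquad G=\sum_{k\ge1}\ind_{(\eta_{k-1},\eta_k]}\Psi(w_k).
\]
By causality, $g=\Phi_0(w_k)$ and $G=\Psi(w_k)$ on $[0,\eta_k]$. Apply [A4] and Lemma \ref{lem:stop} to the pair $w_k$, $0$. Since $|w_k|_{\eta_k}\le R$, they show that
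\[
\|\Phi_0(w_k)-\Phi_0(0)\|_{L^p(0,\eta_k;E)}+\|\Psi(w_k)-\Psi(0)\|_{L^p(0,\eta_k;\gamma(H;E^{1/2}))}
\]
is almost surely bounded in $k$. Hence $g\in\Y$ and $G\in\Z$, and $w=\Sol_0(u_0,g,G)\in\X$ is defined.

On $[0,\eta_k]$ we have $w=K_0w_k=w_k$, by Lemma \ref{lem:lin}\,b) and (K2). Then (K1) gives $K_0w=K_0w_k=w$ on $[0,\eta_k]$. By continuity, $K_0w=w$ on $[0,\tau_n]$ and $|w|_{\tau_n}\le R$. So $(w,\tau_n)$ is a strong solution that agrees with $u$ on $[0,\tau_n)$. We set $u(\tau_n)=w(\tau_n)$, which is consistent by Lemma \ref{lem:uniq}. Thus $(u,(\tau_n)_n,\tau)$ is a local solution satisfying \eqref{eq:bound}. By \eqref{eq:max} and Lemma \ref{lem:uniq}, it is a maximal unique local solution.

\emph{Step 3: the blow-up alternative.} Suppose that $\Lambda=\{\tau_n=\tau<T\}$ has positive probability for some $n$. Apply \eqref{eq:cover} to the strong solution $(w,\tau_n)$ from Step 2. With the resulting $y$, Proposition \ref{prop:cont} yields $\rho\in\Gamma$ such that $\rho>\tau$ with positive probability. This contradicts \eqref{eq:max}. Therefore $\bigcup_n\{\tau_n=\tau<T\}$ is a null set. It contains both $\{\tau=0\}$ and the event in \eqref{eq:blow}.
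\end{proof}

\begin{thebibliography}{99}

\bibitem{AV1} A.~Agresti and M.~Veraar.
Nonlinear parabolic stochastic evolution equations in critical spaces Part I. Stochastic maximal regularity and local existence.
\emph{Nonlinearity} 35 (2022). arXiv:2001.00512.

\bibitem{AV2} A.~Agresti and M.~Veraar.
Nonlinear parabolic stochastic evolution equations in critical spaces Part II. Blow-up criteria and instantaneous regularization.
\emph{J. Evol. Equ.} 22 (2022). arXiv:2012.04448.

\bibitem{AV3} A.~Agresti and M.~Veraar.
Nonlinear SPDEs and maximal regularity: an extended survey.
arXiv:2501.18561.

\bibitem{BZ} E.~O. Burlakov and E.~S. Zhukovskii.
The continuous dependence of solutions to Volterra equations with locally contracting operators on parameters.
\emph{Izv. Vyssh. Uchebn. Zaved. Mat.} 2010, no.~8, 16--29.

\bibitem{CL} Ph.~Cl\'ement and S.~Li.
Abstract parabolic quasilinear equations and application to a groundwater flow problem.
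\emph{Adv. Math. Sci. Appl.} 3 (1993/94), 17--32.

\bibitem{GZ} N.~Glatt-Holtz and M.~Ziane.
Strong pathwise solutions of the stochastic Navier--Stokes system.
\emph{Adv. Differential Equations} 14 (2009), 567--600.

\bibitem{G} D.~Goodair.
Weak and strong solutions to nonlinear SPDEs with unbounded noise.
arXiv:2401.10076.

\bibitem{H} L.~Hornung.
Quasilinear parabolic stochastic evolution equations via maximal $L^p$-regularity.
\emph{Potential Anal.} 50 (2019), 279--326. Numbering refers to arXiv:1611.09241.

\bibitem{KN} C.~Kuehn and A.~Neam\c{t}u.
Pathwise mild solutions for quasilinear stochastic partial differential equations.
\emph{J. Differential Equations} 269 (2020), 2185--2227.

\bibitem{NVW07} J.~van Neerven, M.~Veraar and L.~Weis.
Stochastic integration in UMD Banach spaces.
\emph{Ann. Probab.} 35 (2007), 1438--1478.

\bibitem{NVWa} J.~van Neerven, M.~Veraar and L.~Weis.
Stochastic maximal $L^p$-regularity.
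\emph{Ann. Probab.} 40 (2012), 788--812.

\bibitem{NVWb} J.~van Neerven, M.~Veraar and L.~Weis.
Maximal $L^p$-regularity for stochastic evolution equations.
\emph{SIAM J. Math. Anal.} 44 (2012), 1372--1414. arXiv:1101.3504.

\bibitem{PS} J.~Pr\"uss and G.~Simonett.
\emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}.
Birkh\"auser, 2016.

\end{thebibliography}
\end{document}
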